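# A short proof of Koelink's basic analogue of Graf's addition formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koelink's $q$-analogue of Graf's addition formula is derived from the generating function of the Al-Salam–Chihara polynomials and the $q$-binomial theorem. The proof uses no integrals, orthogonality or asymptotics, and it removes the restrictions on the parameters of the polynomials. The product formula follows by termwise integration.

## 1. Introduction and formulation of results

For $|ye^{\pm i\psi}|<|x|$ the Bessel functions satisfy Graf's addition formula, cf. [11, §11.3],

$$
J_\nu\Bigl(\sqrt{x^2+y^2-2xy\cos\psi}\Bigr)\left(\frac{x-ye^{-i\psi}}{x-ye^{i\psi}}\right)^{\nu/2}=\sum_{n=-\infty}^\infty J_{\nu+n}(x)J_n(y)e^{in\psi}.
\tag{1.1}
$$

Basic analogues of (1.1) have been given by Koornwinder and Swarttouw [10], Koelink and Swarttouw [9] and others; see [8, §1] for a survey. In the analogue found by Koelink [7], the exponentials are replaced by Al-Salam–Chihara polynomials.

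The proof in [7], which is the only one we know, starts with the associated product formula. An integral is evaluated as a ${}_3\varphi_2$-series by means of connection coefficients and orthogonality. This series is reversed and then matched with the Taylor coefficients of a product of two basic hypergeometric series. Completeness of the polynomials yields the addition formula in $L^2$, and their asymptotic behaviour turns it into a pointwise identity.

In this note we expand the left hand side of the addition formula directly. We shift one parameter of the polynomial from $aq^{-\nu}$ to $aq^r$, and then from $aq^r$ to $a$. The two shifts produce the two basic hypergeometric series on the right hand side, term by term, so that no series has to be transformed. This is done in §2. The product formula is deduced in §3, and §4 contains remarks on the origin of the ingredients.

Throughout, $0<q<1$, $\mathbb Z_+=\{0,1,2,\dots\}$ and $\binom n2=\frac12n(n-1)$ for $n\in\mathbb Z$. As in Gasper and Rahman [4], we put $(a;q)_k=\prod_{i=0}^{k-1}(1-aq^i)$ and $(a,b;q)_k=(a;q)_k(b;q)_k$ for $k\in\mathbb Z_+\cup\{\infty\}$. The series we need occur only in the combinations

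$$
\begin{aligned}
(c;q)_\infty\,{}_2\varphi_1\left({\alpha,\beta\atop c};q,z\right)&=\sum_{k=0}^\infty\frac{(\alpha,\beta;q)_k\,(cq^k;q)_\infty}{(q;q)_k}\,z^k,\qquad |z|<1,\\
(c;q)_\infty\,{}_1\varphi_1\left({\alpha\atop c};q,z\right)&=\sum_{k=0}^\infty\frac{(\alpha;q)_k\,(cq^k;q)_\infty}{(q;q)_k}\,(-1)^kq^{\binom k2}z^k .
\end{aligned}
\tag{1.2}
$$

The right hand sides define these combinations for every $c\in\mathbb C$, in agreement with the convention of [7]. We use the $q$-binomial theorem and its terminating case, cf. [4, (II.3), (II.4)],

$$
\frac{(ct;q)_\infty}{(t;q)_\infty}=\sum_{k=0}^\infty\frac{(c;q)_k}{(q;q)_k}t^k\quad(|t|<1),
\qquad
\frac{(y;q)_r}{(q;q)_r}=\sum_{j=0}^r\frac{(-y)^jq^{\binom j2}}{(q;q)_j(q;q)_{r-j}} .
\tag{1.3}
$$

We define the Al-Salam–Chihara polynomials [1] by their generating function, cf. [6, §3.8],

$$
\sum_{n=0}^\infty S_n(\cos\theta;a,b\mid q)\frac{t^n}{(q;q)_n}=\frac{(at,bt;q)_\infty}{(te^{i\theta},te^{-i\theta};q)_\infty},\qquad |t|<e^{-|\operatorname{Im}\theta|}.
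\tag{1.4}
$$

They are polynomials in $\cos\theta$, $a$ and $b$. It is well known that (1.4) is equivalent to the definition as a ${}_3\varphi_2$-series used in [7]; a verification is included in §4.

The addition formula, the main result of [7], is

$$
\frac{(q^{\nu+1};q)_\infty}{(q;q)_\infty}\,{}_2\varphi_1\left({ae^{i\theta},ae^{-i\theta}\atop q^{\nu+1}};q,z\right)S_m(\cos\theta;aq^{-\nu},b\mid q)=\sum_{n=-m}^\infty A_n\,S_{n+m}(\cos\theta;a,b\mid q),
\tag{1.5}
$$

where

$$
\begin{aligned}
A_n={}&(-az)^nq^{\binom n2}\,\frac{(q^{1+n};q)_\infty}{(q;q)_\infty}\,{}_1\varphi_1\left({q^{-m}\atop q^{1+n}};q,a^2q^{m+n-\nu}z\right)\\
&\times\frac{(q^{\nu+n+1};q)_\infty}{(q;q)_\infty}\,{}_2\varphi_1\left({abq^{n+m},0\atop q^{\nu+n+1}};q,z\right).
\end{aligned}
\tag{1.6}
$$

For $n<0$ the ${}_1\varphi_1$-series, read as in (1.2), starts at $k=-n$, so the singularity of $A_n$ at $az=0$ is removable. In [7] it is assumed that $|a|,|b|,|z|<1$. *We prove (1.5) for all $m\in\mathbb Z_+$, all $a,b,\nu,\theta\in\mathbb C$ and $|z|<1$. The series converges absolutely, and uniformly for $\theta$ in compact subsets of $\mathbb C$.*

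For $|a|,|b|,|z|<1$ and $n\ge-m$ we then obtain the product formula of [7],

$$
\begin{aligned}
\frac{(q^{\nu+1};q)_\infty}{2\pi(q;q)_\infty}\int_0^\pi&{}_2\varphi_1\left({ae^{i\theta},ae^{-i\theta}\atop q^{\nu+1}};q,z\right)S_m(\cos\theta;aq^{-\nu},b\mid q)\\
&\times S_{n+m}(\cos\theta;a,b\mid q)\,w(\theta)\,d\theta=\frac{A_n}{(q^{n+m+1},abq^{n+m};q)_\infty},
\end{aligned}
\tag{1.7}
$$

with $w(\theta)=(e^{2i\theta},e^{-2i\theta};q)_\infty/(ae^{i\theta},ae^{-i\theta},be^{i\theta},be^{-i\theta};q)_\infty$.

## 2. Proof of the addition formula

We put $x=\cos\theta$, abbreviate $S_n(x;a,b\mid q)$ to $S_n(a)$, and write $G_a(t)$ for the function (1.4). Each of the two parameter shifts is the subject of a lemma.

**Lemma 2.1.** *For $m,r\in\mathbb Z_+$,*

$$
(q^{\nu+r+1};q)_\infty\,S_m(aq^{-\nu})=\sum_{k=0}^m\frac{(q^{-m};q)_k}{(q;q)_k}(aq^{m-\nu})^k\,(q^{\nu+r-k+1};q)_\infty\,S_{m-k}(aq^r).
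$$

*Proof.* By (1.4) we have $G_{aq^{-\nu}}(t)=G_{aq^r}(t)\,(aq^{-\nu}t;q)_\infty/(aq^rt;q)_\infty$. Expanding the quotient by (1.3) and comparing coefficients of $t^m$ gives

$$
S_m(aq^{-\nu})=\sum_{k=0}^m\frac{(q;q)_m\,(q^{-\nu-r};q)_k}{(q;q)_{m-k}\,(q;q)_k}(aq^r)^kS_{m-k}(aq^r).
$$

Now multiply by $(q^{\nu+r+1};q)_\infty$ and insert

$$
\frac{(q;q)_m}{(q;q)_{m-k}}=(-1)^kq^{mk-\binom k2}(q^{-m};q)_k,\qquad
(q^{-\nu-r};q)_k=(-1)^kq^{\binom k2-k(\nu+r)}(q^{\nu+r-k+1};q)_k. \qquad\square
$$

**Lemma 2.2.** *For $p,r\in\mathbb Z_+$,*

$$
\frac{(ae^{i\theta},ae^{-i\theta};q)_r}{(q;q)_r}\,S_p(aq^r)=\sum_{j=0}^r\frac{(-a)^jq^{\binom j2}}{(q;q)_j}\,\frac{(abq^{p+j};q)_{r-j}}{(q;q)_{r-j}}\,S_{p+j}(a).
$$

*Proof.* From (1.4) we read off $G_a(t)=(1-at)G_{aq}(t)$ and $(1-bt)G_a(qt)=(1-2xt+t^2)G_{aq}(t)$. Hence

$$
t(1-2ax+a^2)\,G_{aq}(t)=(t-a)\,G_a(t)+a(1-bt)\,G_a(qt),
$$

and the coefficient of $t^{p+1}$ gives

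$$
(1-ae^{i\theta})(1-ae^{-i\theta})\,S_p(aq)=(1-abq^p)S_p(a)-aS_{p+1}(a).
\tag{2.1}
$$

Let $u(a)$ be the sequence with terms $u_p(a)=(abq^p;q)_\infty S_p(a)$, and let $E$ be the shift $(Eu)_p=u_{p+1}$. After multiplication by $(abq^{p+1};q)_\infty$, relation (2.1) reads

$$
(1-ae^{i\theta})(1-ae^{-i\theta})\,u(aq)=(1-aE)\,u(a).
$$

Using this for $a,aq,\dots,aq^{r-1}$ we find

$$
(ae^{i\theta},ae^{-i\theta};q)_r\,u(aq^r)=(aE;q)_r\,u(a).
$$

Expand $(aE;q)_r$ by (1.3), take the $p$-th term, and divide by $(q;q)_r(abq^{p+r};q)_\infty$. This proves the lemma for $|ab|<1$, and hence in general, since both sides are polynomials in $a$ and $b$. $\square$

We can now prove (1.5). By (1.2) its left hand side, multiplied by $(q;q)_\infty$, is

$$
\sum_{r=0}^\infty z^r\,\frac{(ae^{i\theta},ae^{-i\theta};q)_r}{(q;q)_r}\,(q^{\nu+r+1};q)_\infty\,S_m(aq^{-\nu}).
$$

To the $r$-th term apply Lemma 2.1, and then Lemma 2.2 with $p=m-k$. With $r=j+l$ the result is

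$$
\begin{aligned}
\sum_{k=0}^m\sum_{j,l=0}^\infty&\frac{(q^{-m};q)_k}{(q;q)_k}(aq^{m-\nu})^k\,\frac{(-az)^jq^{\binom j2}}{(q;q)_j}\\
&\times\frac{(abq^{m+j-k};q)_l\,(q^{\nu+j-k+l+1};q)_\infty}{(q;q)_l}\,z^l\;S_{m+j-k}(a).
\end{aligned}
\tag{2.2}
$$

This sum may be rearranged at will. Indeed, for $\theta$ in a compact set, Cauchy's estimate for the coefficients in (1.4) gives $|S_p(a)|\le CR^p$ for some constants $C$ and $R$. All $q$-shifted factorials in (2.2) are bounded, and those in the denominators are at least $(q;q)_\infty$. So the general term is at most a constant times $q^{\binom j2}(R|az|)^j|z|^l$, and (2.2) converges absolutely and uniformly on the compact set.

Collect the terms of (2.2) with $j-k=n$, where $n\ge-m$. They all contain $S_{n+m}(a)$, and the sums over $l$ and $k$ separate. By (1.2) the sum over $l$ is

$$
(q^{\nu+n+1};q)_\infty\,{}_2\varphi_1\left({abq^{n+m},0\atop q^{\nu+n+1}};q,z\right).
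$$

In the sum over $k$ we use $\binom{n+k}2=\binom n2+\binom k2+nk$ and $1/(q;q)_{n+k}=(q^{1+n+k};q)_\infty/(q;q)_\infty$. The last expression vanishes for $n+k<0$, which takes care of the condition $j\geq0$. So the sum over $k$ is

$$
\frac{(-az)^nq^{\binom n2}}{(q;q)_\infty}\sum_{k=0}^m\frac{(q^{-m};q)_k\,(q^{1+n+k};q)_\infty}{(q;q)_k}(-1)^kq^{\binom k2}\bigl(a^2q^{m+n-\nu}z\bigr)^k,
$$

which by (1.2) is the first line of (1.6). Thus (2.2) equals $(q;q)_\infty\sum_{n\geq -m}A_nS_{n+m}(a)$, and (1.5) is proved. $\square$

## 3. Proof of the product formula

For $|a|,|b|<1$ the function $w$ is continuous on $[0,\pi]$, and the orthogonality relations

$$
\frac1{2\pi}\int_0^\pi S_k(\cos\theta;a,b\mid q)\,S_l(\cos\theta;a,b\mid q)\,w(\theta)\,d\theta=\frac{\delta_{k,l}}{(q^{k+1},abq^k;q)_\infty}
\tag{3.1}
$$

hold, cf. Askey and Ismail [2, §3] and Askey and Wilson [3, §2]. Multiply (1.5) by $S_{n+m}(\cos\theta;a,b\mid q)\,w(\theta)/2\pi$ and integrate over $[0,\pi]$. Uniform convergence permits termwise integration, and by (3.1) a single term survives. This gives (1.7). $\square$

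Since (1.5) converges uniformly on every compact set of the $x$-plane, the same argument applies to parameters for which the orthogonality measure has additional mass points outside $[-1,1]$.

## 4. Concluding remarks

*The definition of the polynomials.* Let $a\ne0$ and $|ab|<1$, and let $\Lambda$ be the linear functional on polynomials in $t$ with $\Lambda(t^j)=S_j(a)/(ab;q)_j$. By (1.3), the case $p=0$ of Lemma 2.2 states that

$$
\Lambda\bigl((at;q)_r\bigr)=\frac{(ae^{i\theta},ae^{-i\theta};q)_r}{(ab;q)_r}.
$$

The $q$-Chu–Vandermonde sum [4, (II.6)] with lower parameter $0$ gives $(at)^n=\sum_{r=0}^n(q^{-n},at;q)_r\,q^r/(q;q)_r$. Applying $\Lambda$ we obtain

$$
S_n(\cos\theta;a,b\mid q)=a^{-n}(ab;q)_n\sum_{r=0}^n\frac{(q^{-n},ae^{i\theta},ae^{-i\theta};q)_r}{(q,ab;q)_r}\,q^r ,
$$

which extends to all $a$ and $b$ as a polynomial identity. This is the ${}_3\varphi_2$-series taken as the definition in [7].

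*The origin of the ingredients.* We claim no novelty for the two lemmas. Lemma 2.1 is a form of a connection formula of Askey and Wilson [3, §6]. That formula is also used in [7], where the intermediate parameter $aq^r$ already appears in the evaluation of the integral. Relation (2.1) is the case $c=d=0$ of a contiguous relation for the Askey–Wilson polynomials, recorded and iterated in operator form in [8, §3], and Lemma 2.2 is an instance of Christoffel's formula for a weight multiplied by a polynomial. The normalisation of the sequence $u$ and the functional $\Lambda$ are suggested by Ismail and Stanton's representation [5] of the Al-Salam–Chihara polynomials as moments. The contribution of this note is the observation that the two lemmas, applied one after the other, already give the addition formula.

## References

1. W.A. Al-Salam and T.S. Chihara, *Convolutions of orthonormal polynomials*, SIAM J. Math. Anal. **7** (1976), 16–28.
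2. R. Askey and M.E.H. Ismail, *Recurrence relations, continued fractions and orthogonal polynomials*, Mem. Amer. Math. Soc. **49** (1984), no. 300.
3. R. Askey and J. Wilson, *Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials*, Mem. Amer. Math. Soc. **54** (1985), no. 319.
4. G. Gasper and M. Rahman, *Basic Hypergeometric Series*, Cambridge University Press, 1990.
5. M.E.H. Ismail and D. Stanton, *Classical orthogonal polynomials as moments*, Canad. J. Math. **49** (1997), 520–542.
6. R. Koekoek and R.F. Swarttouw, *The Askey-scheme of hypergeometric orthogonal polynomials and its $q$-analogue*, arXiv:math/9602214.
7. H.T. Koelink, *Yet another basic analogue of Graf's addition formula*, J. Comput. Appl. Math. **68** (1996), 209–220; arXiv:math/9409231.
8. H.T. Koelink, *Addition formulas for $q$-special functions*, arXiv:math/9506216.
9. H.T. Koelink and R.F. Swarttouw, *A $q$-analogue of Graf's addition formula for the Hahn-Exton $q$-Bessel function*, J. Approx. Theory **81** (1995), 260–273.
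10. T.H. Koornwinder and R.F. Swarttouw, *On $q$-analogues of the Fourier and Hankel transforms*, Trans. Amer. Math. Soc. **333** (1992), 445–461.
11. G.N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
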